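\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[centering,width=15.1cm,height=22.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\NN}{\mathbb N}\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}\newcommand{\X}{\mathcal X}\newcommand{\D}{\mathcal D}
\newcommand{\fP}{\mathfrak P}\newcommand{\fK}{\mathfrak K}
\newcommand{\xx}{\mathbf x}\newcommand{\yy}{\mathbf y}\newcommand{\ww}{\mathbf w}
\newcommand{\mm}{\mathbf m}\newcommand{\dd}{\mathbf d}\newcommand{\uu}{\mathbf u}
\newcommand{\pt}{\mathrm{pt}}\newcommand{\vir}{\mathrm{vir}}\newcommand{\ev}{\mathrm{ev}}
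\DeclareMathOperator{\DR}{DR}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fl}{Fl}\DeclareMathOperator{\Gr}{Gr}

\title[Double Gromov--Witten invariants of ruled surfaces]{The double Gromov--Witten invariants of ruled surfaces are piecewise quasipolynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ardila and Brugall\'e proved that the Gromov--Witten invariants of a Hirzebruch surface relative to two disjoint sections are piecewise polynomial in the contact orders. We extend their theorem to every smooth bisection of every ruled surface, allowing a base of any genus, singular fibers, and stationary descendants. For a connected bisection the invariants are piecewise quasipolynomial of period $2$, and they need not be piecewise polynomial. We give a sharp bound for the degree of the pieces, and we find their parity on $\PP^1$-bundles. The proof uses floor diagrams on an orbifold, double ramification cycles, and Ehrhart theory.
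\end{abstract}

\maketitle

\section{Introduction}

\emph{Double Hurwitz numbers} count covers of $\PP^1$ with given ramification over $0$ and $\infty$ and simple branching elsewhere. Goulden, Jackson, and Vakil \cite{GJV} discovered that they are piecewise polynomial in the ramification orders, and Cavalieri, Johnson, and Markwig \cite{CJM} explained this tropically. Ardila and Brugall\'e \cite{AB} found the same behavior one dimension higher, for curves in a Hirzebruch surface with given contact orders along two disjoint sections.

Their theorem has since been extended to stationary descendants \cite{CJMR}, to the toric surfaces of $h$-transverse polygons \cite{HR}, to some genus $0$ counts with tangencies along further toric divisors \cite{CMR}, and to split $\PP^1$-bundles over an elliptic curve \cite{Bl}. The work closest to ours is that of Blomme and Schleis \cite{BS}. They treat two ruled surfaces over an elliptic curve, in which the two sections are replaced by a connected unramified double cover of the base, and they obtain piecewise quasipolynomiality. In all these results the varying tangencies lie on a curve which is unramified over the base, and the proofs rest on a tropical model of the surface.

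\bigskip
\noindent\emph{Results.}
We remove these restrictions. A \emph{ruled surface} is a smooth connected complex projective surface $X$ with a morphism $\pi:X\to B$ onto a smooth curve, whose general fiber $F$ is $\PP^1$. Singular fibers are allowed. A \emph{bisection} is a smooth curve $D\subset X$ which is finite of degree $2$ over $B$. We write $R$ for the number of branch points of $D\to B$.

Fix integers $g,n_1,n_2,l\ge0$ with $n=n_1+n_2\ge1$, a vector $\dd\in\NN^l$, and a class $\beta\in H_2(X,\ZZ)$ with $a=\beta\cdot F\ge1$. If $D=D_+\sqcup D_-$ is disconnected, fix also signs $\sigma_1,\dots,\sigma_n$ assigning each contact point to a component. We write $|\xx|$ for the sum of the entries of a vector $\xx$.

\begin{definition}
For $\xx\in\ZZ_{>0}^n$, consider the class in $\beta+\ZZ F$ of degree $|\xx|$ on $D$. The \emph{double Gromov--Witten invariant} $\Phi^X(\xx)$ is the connected genus $g$ invariant of $X$ relative to $D$ in this class, with insertions $\tau_{d_1}(\pt),\dots,\tau_{d_l}(\pt)$ and with labeled contact points of orders $x_1,\dots,x_n$, the first $n_1$ of which have prescribed positions. If there is no such class, $\Phi^X(\xx)=0$.
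\end{definition}

A function on $\ZZ^n$ is a \emph{quasipolynomial of period $2$} if it is polynomial on each coset of $2\ZZ^n$. The \emph{faces} of a hyperplane arrangement are its relatively open cells of all dimensions, and the open ones are its \emph{chambers}. Our main results are the following.

\begin{theorem}\label{th:main}
Let $D$ be a bisection of a ruled surface $X$. There is a finite set $J\subset\ZZ$, depending only on $(X,D,\beta)$, with the following property.
\begin{enumerate}
\item[(a)] If $D$ is connected, then $\Phi^X$ agrees with a quasipolynomial of period $2$ on each face of the arrangement
\[
\epsilon_1x_1+\dots+\epsilon_nx_n=j\qquad(0\ne\epsilon\in\{-1,0,1\}^n,\ j\in J).
\]
\item[(b)] If $D$ is disconnected, then $\Phi^X$ agrees with a polynomial on each face of the arrangement
\[
\sum_{i\in I}\sigma_ix_i=j\qquad(\emptyset\ne I\subseteq[n],\ j\in J).
\]
\end{enumerate}
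If $\pi$ is a $\PP^1$-bundle, we may take $J=\{0\}$ in \textup{(a)}, and $J=\{0,k,\dots,ak\}$ with $k=D_+^2$ in \textup{(b)}.
\end{theorem}

\begin{theorem}\label{th:degree}
Let $\chi(B)$ be the topological Euler characteristic of $B$, and put
\[
\delta=3g-3+n_2-|\dd|+a\left(\chi(B)+R/2\right).
\]
All the pieces of $\Phi^X$ can be chosen of degree at most $\delta+1$. If $D$ is connected, those on chambers can be chosen of degree at most $\delta$. If moreover $\pi$ is a $\PP^1$-bundle, each piece $f$ on a chamber satisfies $f(-\xx)=(-1)^\delta f(\xx)$, and for $l=0$ a single quasipolynomial is valid on all of $\ZZ_{>0}^n$.
\end{theorem}

For two disjoint sections of a Hirzebruch surface and $\dd=0$, the function $\Phi^X$ is that of \cite{AB}, multiplied by the number of labelings of the free contact points. In this case we recover \cite[Theorem 1.3]{AB}, and $\delta+1=n_2+3g+2a-2$ is the degree found there.

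The new cases include every del Pezzo surface other than $\PP^2$ relative to a smooth anticanonical curve, and $\PP^1\times\PP^1$ relative to a smooth curve of bidegree $(2,h+1)$, whose genus $h$ is arbitrary. We will see that the period $2$ is needed already for a conic, and that the bound $\delta$ is attained for bisections of every genus.

\bigskip
\noindent\emph{Techniques.}
As in \cite{AB,Br}, we degenerate $X$ to the normal cone of $D$, placing one point condition in each new component. Two obstacles appear. A limit curve may contain arbitrarily many covers of the fibers tangent to $D$, so there are infinitely many diagrams. The pieces that stay in $X$ also have unknown multiplicities, and in general no torus acts on $(X,D)$.

We remove the first obstacle by passing to an orbifold on which $D$ is unramified. There the pieces that stay behind are governed by a double ramification condition on a Prym variety. We show that their multiplicities are quasipolynomial, using the polynomiality of Pixton's formula \cite{BHPSS,Pi,Sp}. The flow polytopes of \cite{AB} are then replaced by those of the root system $BC_l$. We return to $X$ through triangular systems like those of \cite{HLR,MP,Va}, whose size we bound independently of $\xx$.

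\bigskip
\noindent\emph{Organization.}
Section \ref{sec:gw} collects the geometric tools and constructs the orbifold. Section \ref{sec:floor} computes its invariants with floor diagrams, and Section \ref{sec:partition} treats the resulting lattice sums. We prove the two theorems in Section \ref{sec:proof}. Section \ref{sec:example} contains the examples, and Section \ref{sec:conclusion} discusses what remains open.

\section{Double Gromov--Witten invariants of ruled surfaces}\label{sec:gw}

From now on we allow $a=0$, provided that $a+l>0$. Cohomology and Chow groups have rational coefficients.

\subsection{Relative invariants}
Let $V$ be a smooth curve in a smooth projective surface $Y$. The space of relative stable maps of genus $g$ and class $\beta$, with $n$ contact points and $l$ interior markings, has virtual dimension
\begin{equation}\label{eq:vdim}
-(K_Y+V)\cdot\beta+g-1+n+l.
\end{equation}
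The insertion $\tau_d(\pt)$ stands for $\psi^d\ev^*[\pt]$. Contact points carry classes in $H^*(V)$. We call a contact \emph{fixed} if its class is a point, and \emph{free} if it is the unit of a component.

We use the degeneration formula \cite{Li,AF} in its usual form. Suppose that a pair degenerates, with smooth total space, to a union $Y_1\cup_VY_2$, and that the relative divisor stays away from $V$. Each invariant is then a sum over the ways of cutting the curve into connected pieces in $Y_1$ and $Y_2$, with matching contact orders $w_1,\dots,w_s$ along $V$. The summand is $w_1\cdots w_s/|\Aut|$ times the product of the invariants of the pieces, with the diagonal class of $V$ inserted at each pair of matching contacts.

The theory of \cite{AF} covers orbifolds, and it agrees with Li's for varieties \cite{AMW}. Our orbifold surfaces have only isolated points $[\CC^2/\pm1]$, which lie off the relative divisor. An \emph{orbifold marking} is a stacky marked point sent to a specified orbifold point, with no further insertion. It has age $1$, so it does not change \eqref{eq:vdim}. We do not count it in $l$.

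\subsection{Blowing up a point of the bisection}
Let $N$ be a line bundle on a smooth connected curve $D$, and let $P=\PP(N\oplus\cO)$. It has a lower section $D_0$ and an upper section $D_\infty$, with normal bundles $N^{-1}$ and $N$.

\begin{lemma}\label{lem:tubes}
Let $Y$ be $P$, or its blowup at a point of $D_\infty$. The only nonzero connected invariants of $(Y,D_0\cup D_\infty)$ with at least one contact and no interior marking are the following two, both of genus $0$.
\begin{itemize}
\item \emph{Tubes:} the class is $w$ times a fiber, and there is one contact with each section. With insertions $\gamma,\gamma'$ the invariant is $\frac1w\int_D\gamma\gamma'$.
\item \emph{Discs:} the class is $w$ times a component of the singular fiber, and there is one free contact. The invariant is $(-1)^{w-1}/w^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider first curves contained in a fiber, of genus $g$ and with $n\ge1$ contacts. The virtual dimension is $g-1+n$, and all evaluations factor through a single map to $D$. This map is constant unless the class is a multiple of the fiber, in which case $n\ge2$. Its image therefore has dimension at most $g-1+n$, with equality only for tubes and discs. Tubes form a $\mu_w$-gerbe over $D$, and discs are computed in \cite[Proposition 5.2]{GPS}.

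For the other classes we localize \cite{GV} with respect to the fiberwise $\CC^*$-action, with equivariant parameter $t$. The part of a fixed map lying in the unexpanded $Y$ is contained in fibers, so the target must be expanded along at least one section. Each expansion contributes a factor $1/(\pm t-\Psi)$, which is $O(1/t)$ as $t\to\infty$. Each connected piece in $Y$, of type $(g',n')$, contributes a localized virtual class which is homogeneous of dimension $g'-1+n'$. By the first paragraph it is pushed forward to a subvariety of $D$ of at most that dimension, so it yields no positive power of $t$. The equivariant invariant is thus $O(1/t)$. Being a polynomial in $t$, it vanishes.
\end{proof}

The next formula is the analogue, in all genera, of one in \cite[Section 5]{GPS}.

\begin{proposition}\label{prop:blowup}
Let $X'$ be the blowup of $X$ at a point of $D$, with exceptional curve $E$, and equip it with the strict transform of $D$. In class $\beta-mE$,
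\[
\Phi^{X'}(\xx)=\sum_{\mu\vdash m}\frac1{|\Aut\mu|}\prod_i\frac{(-1)^{\mu_i-1}}{\mu_i}\;\Phi^X(\xx,\mu).
\]
Here the extra contacts $\mu_i$ are fixed, on the component of $D$ containing the center. In particular $\Phi^{X'}=0$ if $m<0$.
\end{proposition}

\begin{proof}
Degenerate $X$ to the normal cone of that component, and let the center follow $D$. Then $X'$ degenerates to $X\cup Y$, with $Y$ as in Lemma \ref{lem:tubes}. Keep all interior markings in $X$. Since $a+l>0$ and the curve is connected, the pieces in $Y$ are tubes, and discs meeting $D_0$. The degrees of these discs add up to $m$. Together with its gluing factor, a tube contributes $1$ and a disc contributes $(-1)^{w-1}/w$.
\end{proof}

\subsection{The orbifold model}\label{sec:orbifold}
Suppose that $\pi$ is a $\PP^1$-bundle, and let $\iota$ be the involution of $D$ over $B$. Projective bundles parametrize rank one quotients. Put $M=\cO_X(1)|_D$. As $\cO_X(1)(-D)$ has degree $-1$ on the fibers, we have $X=\PP(\pi_*M)$. Define
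\[
\widetilde X=\PP(M\oplus\iota^*M)\longrightarrow D,\qquad \X=[\widetilde X/\iota],
\]
where $\iota$ exchanges the two summands. The two coordinate sections of $\widetilde X$ give a copy of $D$ in $\X$, which we identify with $\PP(\iota^*M)$. Its normal bundle $N=\iota^*M\otimes M^{-1}$ satisfies $\iota^*N=N^{-1}$. In particular $\deg N=0$ if $D$ is connected.

Away from the branch points, $\X=X$. Near a branch point, $X$ has coordinates $(t,y)$ with $D=\{y^2=t\}$. The surface $\widetilde X$ has coordinates $s=\sqrt t$ and $u=y/s$, and $\iota(s,u)=(-s,-u)$. So there are two orbifold points in this fiber, at $u=0$ and $u=\infty$.

Blow up $X$ at each ramification point of $D$, and again at the point of the strict transform of $D$ above it. Call the result $\widehat X$. Its special fibers are
\begin{equation}\label{eq:fiber}
F=E_++2E_0+E_-,\qquad E_\pm^2=-2,\quad E_0^2=-1,\quad D\cdot E_0=1,\quad D\cdot E_\pm=0,
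\end{equation}
where $E_+$ is the strict transform of the old fiber. The orders of vanishing of $(t,y)$ along $E_+,E_0,E_-$ are $(1,0),(2,1),(1,1)$. Contracting the $2R$ curves $E_\pm$ therefore gives the coarse space of $\X$.

For $\mm\in\NN^{2R}$, we define $\Phi^\X_\mm(\xx)$ like $\Phi^X(\xx)$, using the class with degrees $a$ on $F$ and $|\xx|$ on $D$. The entries of $\mm$ give the numbers of orbifold markings at the $2R$ orbifold points.

\section{Floor diagrams}\label{sec:floor}

We now compute $\Phi^\X_\mm$. We study the two kinds of vertices first, and then assemble them into diagrams.

\subsection{Floors}
We use operational Chow classes on stacks as in \cite[Section 2]{BHPSS}. A cycle on a smooth stack defines such a class. Call a family of classes $\alpha_\yy$ \emph{polynomial of degree $\le d$} if $\yy\mapsto\alpha_\yy\cap s$ is so, for every Deligne--Mumford stack $S$ of finite type mapping to the given stack and every $s\in A_*(S)$. This property is preserved by pullbacks, and by products, for which degrees add. It is also preserved by $\alpha\mapsto\xi_*(\alpha\cap[\mathfrak Y'])$, when $\xi:\mathfrak Y'\to\mathfrak Y$ is projective and $\mathfrak Y$ is smooth.

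In the smooth stack of pointed connected nodal curves of genus $h$ with a line bundle of degree $0$, let $\Sigma$ be the closure of the locus of trivial bundles on smooth curves. It has codimension $h$, and its class is the universal double ramification cycle \cite[Section 3]{BHPSS}. We write $\DR(L)$ for its pullback to a family with line bundle $L$.

If $(C,L)\in\Sigma$, then $L$ is the restriction of $\cO(V)$ for a vertical Cartier divisor $V$ on a smoothing of $C$. Consequently,
\begin{equation}\label{eq:support}
\parbox{12cm}{on the normalization of $C$, the bundle $L$ is given by a divisor supported on the preimages of the nodes.}
\end{equation}
The following is essentially the polynomiality theorem of Pixton and Zagier \cite{Pi} and Spelier \cite{Sp}.

\begin{lemma}\label{lem:DR}
If $L_0,\dots,L_s$ are line bundles of degree $0$ on a family of genus $h$, then $\DR(L_0\otimes L_1^{y_1}\otimes\dots\otimes L_s^{y_s})$ is polynomial in $\yy$ of degree $\le2h$.
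\end{lemma}

\begin{proof}
By \cite[Theorem 7]{BHPSS}, $\DR(L)$ is a sum over dual graphs $\Gamma$. Each term is the product of a $\psi$-decorated stratum, the $b$th power of the fiber integral of $c_1(L)^2$, and a number $S(\mathbf e)$. The multidegree $\mathbf e$ of $L$ is an affine function of $\yy$ on each connected component of the stratum. The number $S(\mathbf e)$ is the constant term, for large $r$, of
\[
r^{-b_1(\Gamma)}\sum_wQ(w).
\]
Here $w$ runs over the $r^{b_1(\Gamma)}$ flows modulo $r$ with divergence $\mathbf e$, with values in $\{0,\dots,r-1\}$, and $Q$ is a monomial of degree $2(h-b)$.

By \cite[Theorem 4.1]{Sp}, $S$ is a polynomial, so it suffices to show that $\deg S\le\deg Q$. For divergence $t\mathbf e$, the sum $\sum_wQ(w)$ runs over the lattice points of finitely many half-open polytopes depending linearly on $(t,r)$. It is therefore a quasipolynomial in $(t,r)$ on a sector $0<t<\varepsilon r$. It is also $O(r^{\deg Q+b_1(\Gamma)})$. Its coefficient of $r^{b_1(\Gamma)}$ thus has degree at most $\deg Q$ in $t$.
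\end{proof}

A \emph{floor} is a connected curve in $P$ with a single interior insertion $\tau_d(\pt)$. Fix its genus $g$, its degree $e$ over $D$, and its number $n$ of contacts. Record the contact orders in a vector $\uu$, positive along $D_\infty$ and negative along $D_0$, so that $|\uu|=e\deg N$.

\begin{lemma}\label{lem:floor}
The invariant of a floor with insertion $\gamma\in H^*(D^n)$ is a polynomial $\Fl(\uu;\gamma)$ of degree $\le2g$. If $D$ has an involution $\iota$ with $\iota^*N=N^{-1}$, then $\Fl(-\uu;\gamma)=\Fl(\uu;\iota^*\gamma)$.
\end{lemma}

\begin{proof}
The point class of $P$ is $[D_0]$ times a fiber. By the rigidification lemma \cite[Lemma 2]{MP}, the invariant is a rubber integral. Stabilizing the projection to $D$ contracts only chains of unmarked cylinders, so it preserves $\psi$. By \cite{JPPZ,BHPSS}, the invariant equals
\[
\int_{[\overline{\mathcal M}_{g,n+1}(D,e)]^\vir}\DR\Big(f^*N\big(-\textstyle\sum u_ip_i\big)\Big)\,\psi_0^d\,\ev_0^*[\pt]\,\ev^*\gamma .
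\]
Now use Lemma \ref{lem:DR} and the identity $\DR(L^{-1})=\DR(L)$.
\end{proof}

\subsection{Curves with an involution}
A \emph{symmetric curve} is an admissible double cover $C\to\overline C$ of a connected nodal curve of genus $g$, with involution $\iota$. We label its smooth fixed points $o_1,\dots,o_m$. We also mark $n\ge1$ smooth points $p_i\in C$, such that all the points $p_i,\iota p_i$ are distinct. No stability is required.

Let $\fP$ be the stack of connected symmetric curves with a line bundle $L$. It is smooth, and the locus where $\overline C$ has $e$ nodes has codimension $e$. The genus of $C$ is $h=g+\rho$, where
\[
\rho=g-1+m/2
\]
is the dimension of the Prym variety. For $\xx\in\ZZ^n$ and $\eta\in\{0,1\}^m$, let $Z_{\xx,\eta}\subset\fP$ be the closure of the locus where $C$ is smooth and
\[
L\Big(\sum x_ip_i+\sum\eta_jo_j\Big)\ \text{ is pulled back from }\overline C.
\]
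It has codimension $\rho$, and at most one irreducible component in each connected component of $\fP$.

\begin{proposition}\label{prop:prym}
The class $[Z_{\xx,\eta}]$ is polynomial in $\xx$ of degree $\le2\rho$ on each coset of $2\ZZ^n$.
\end{proposition}

We sweep out the Jacobian of $\overline C$ with $g$ auxiliary points, as in \cite{BSSZ}. We then remove boundary terms by induction, as in the appendix of \cite{FP}.

\begin{proof}
Let $T_\yy$ be the automorphism $L\mapsto L(\sum y_i(p_i-\iota p_i))$ of $\fP$. Since $p_i+\iota p_i$ is a pullback, $Z_{\xx+2\yy,\eta}=T_\yy^{-1}Z_{\xx,\eta}$. Twisting by a fixed divisor on the marked points commutes with $T_\yy$. So it suffices to treat $T_\yy^*[Z]$ for $Z=Z_{0,0}$, on a connected component of $\fP$ where $\deg L=2d$ is even. We use induction on $\rho$.

\smallskip
\emph{Step 1: an auxiliary class.}
Pass to the universal curve $2g$ times, each time inserting a rational component when the new point hits a node \cite{Kn}. This gives a projective morphism to $\fP$. Over its source we have a family $C'$ with $2g$ further smooth sections $q_1,q_1',\dots,q_g,q_g'$, and a map $C'\to C$ contracting rational chains to nodes. Let $\xi:\fP'\to\fP$ be the closure of the locus where $C$ is smooth and $q_j'=\iota q_j$ for all $j$. For $c\ge1$ put
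\[
L_c=L\Big(-d(p_1+\iota p_1)+c\sum_{j}(q_j+q_j'-p_1-\iota p_1)\Big),\qquad W_c=\xi_*\big(\DR(L_c)\cap[\fP']\big).
\]
The class $W_c$ has codimension $h-g=\rho$. By Lemma \ref{lem:DR}, $T_\yy^*W_c$ is polynomial in $(\yy,c)$ of degree $\le2h$.

\smallskip
\emph{Step 2: its support.}
The class $W_c$ refines to a class on the closed set $\xi(\{(C',L_c)\in\Sigma\})$. Let $(C,L)$ belong to this set. The images of $q_j$ and $q_j'$ in $C$ are conjugate. If they are nodes, then both points lie on contracted chains. By \eqref{eq:support}, on the normalization $C^\nu$,
\begin{equation}\label{eq:cond}
\parbox{12cm}{some twist of $L$ by a divisor supported over the nodes is pulled back from $\overline C^{\,\nu}$.}
\end{equation}
For fixed $C$, this defines countably many closed subsets of $\Pic(C)$. Their codimension is $g(C^\nu)-g(\overline C^{\,\nu})$, where we add the genera of the components.

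Suppose that $\overline C$ has $e$ nodes, of which $e'$ have two preimages. Suppose also that $v'$ components of $\overline C^{\,\nu}$ have disconnected preimage. Comparing the two dual graphs gives
\[
\rho=g(C^\nu)-g(\overline C^{\,\nu})+e'-v'.
\]
On this stratum, the loci \eqref{eq:cond} therefore have codimension $\rho+(e-e')+v'$ in $\fP$. Hence $W_c$ is a locally finite linear combination of closures of irreducible loci \eqref{eq:cond}, taken on strata with $e'=e$ and $v'=0$.

On the open stratum, the locus is $Z$. There the intersection with $\Sigma$ is transverse, because $L$ is arbitrary. The coefficient of $[Z]$ is the degree of
\[
C^g\longrightarrow\overline C^{\,g}\longrightarrow\Pic^0(\overline C)\xrightarrow{\ c\ }\Pic^0(\overline C)\longrightarrow\Pic^0(C)
\]
onto its image. This is $\kappa c^{2g}$, for a constant $\kappa>0$.

Choose rational numbers $\lambda_1,\dots,\lambda_{2h+1}$ such that $\sum_c\lambda_cf(c)$ is the coefficient of $c^{2g}$ in $f$, whenever $\deg f\le2h$. Then
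\[
W=\sum_c\lambda_cW_c=\kappa[Z]+(\text{boundary terms}),
\]
and $T_\yy^*W$ is polynomial of degree $\le2h-2g=2\rho$.

\smallskip
\emph{Step 3: the boundary terms.}
Consider a stratum with $e'=e\ge1$ and $v'=0$. Its curves are glued from connected symmetric curves $C_v$, along conjugate pairs of extra marked points, and $\sum_v\rho_v=\rho-e$. Let $\fP_\Gamma$ be the stack of tuples $(C_v)$, possibly nodal, with a line bundle on the glued curve. It is finite over $\fP$, and smooth with connected fibers over $\prod_v\fP_v$.

Each boundary term is a multiple of the pushforward of a class $\prod_v[Z_{\ww_v,0}]$ from one connected component of some $\fP_\Gamma$, for fixed integer vectors $\ww_v$. The points $p_i$ and $\iota p_i$ lie on the same $C_v$. So $T_\yy$ preserves the degree on every $C_v$, and hence preserves that component. By induction, the pullback of the term by $T_\yy$ is polynomial of degree $\le2(\rho-e)$.

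Finally, a stack $S$ of finite type over $\fP$ meets the images of only finitely many components of the stacks $\fP_\Gamma$. Each component carries only finitely many terms, since the locus in it where all $C_v$ are smooth has finite type. Thus one finite set of terms accounts for the boundary part of $T_\yy^*W$ on $S$, for all $\yy$ at once. Subtracting it proves the proposition.
\end{proof}

\subsection{Ground floors}
Borrowing a term from \cite{BS}, we call \emph{ground floor} a connected curve in $\X$ with $n\ge1$ contacts, $m$ orbifold markings, and no other marking, such that $a>0$ or $2g-2+n+m>0$.

\begin{proposition}\label{prop:ground}
The invariant of a ground floor with insertion $\gamma\in H^*(D^n)$ is a quasipolynomial $\Gr(\xx;\gamma)$ of period $2$ and degree $\le2g-2+m$. It satisfies $\Gr(-\xx;\gamma)=\Gr(\xx;\iota^*\gamma)$, and it vanishes if $D$ is disconnected.
\end{proposition}

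\begin{proof}
Let $K$ be the space of relative stable maps in question, and put $\mathcal B=[D/\iota]$. Let $K_0$ be the space of stable equivariant maps $f:C\to D$ of degree $a$ from symmetric curves, sending each $o_j$ to the prescribed ramification point. It is finite \'etale over a space of twisted stable maps to $\mathcal B$, so it has a virtual class. It does not depend on $\xx$.

Pulling back to $\widetilde X$, projecting to $D$, and stabilizing defines $\epsilon:K\to K_0$. Here $p_i$ is the lift of the $i$th contact lying on $\PP(\iota^*M)$, so the $i$th evaluation is $f(p_i)$. Let $\fP^+\supset\fP$ be the stack in which $C$ may be disconnected, and define $\varphi:K_0\to\fP^+$ by $f\mapsto(C,f^*M)$. We claim that
\begin{equation}\label{eq:push}
\epsilon_*[K]^\vir=\kappa'\,\varphi^*[Z_{\xx,\eta}]\cap[K_0]^\vir,
\end{equation}
where $\kappa'$ and $\eta$ are independent of $\xx$.

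Let $G\subset GL_2$ be the group of monomial matrices. A $G$-bundle is an \'etale double cover with a line bundle. So $(D,M)$ defines a smooth map $\mathcal B\to BG$, and $\X=\mathcal B\times_{BG}[\PP^1/G]$. In the same way, an object of $\fP^+$ defines a $\PP^1$-bundle over $\mathcal C=[C/\iota]$ with bisection $C$.

Let $\fK\to\fP^+$ be the stack of relative stable maps to this bundle whose projection to $\mathcal C$ stabilizes to the identity, with contact order $x_i$ at $p_i$ and with the given orbifold markings. This morphism is proper, by the properness of relative stable maps applied to the bundle over smooth charts of $\fP^+$. By construction,
\[
K=K_0\times_{\fP^+}\fK .
\]

To compare virtual classes we use the universal target $\mathcal A=[\mathbb A^1/\mathbb G_m]$. In the stack $\mathfrak M$ of prestable relative maps to $\mathcal A$, the maps with smooth source and unexpanded target are dense. The class $[K]^\vir$ is the virtual pullback of $[\mathfrak M]$ for the obstruction theory given by the cohomology of $T_\X(-\log D)$. This is \cite[Lemma A and Section 2.2]{AMW}. Orbifold points change nothing here: they only add stacky markings and nodes over the open point of $\mathcal A$.

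The map $\fK\to\mathfrak M$ is smooth. Indeed, the contraction to $\mathcal C$ and the descent of the $G$-bundle extend uniquely under deformations. Moreover $[\PP^1/G]\to\mathcal A$ is a $\mathbb G_m$-gerbe followed by an \'etale map, so obstructions to lifting along it lie in $H^2(\cO)=0$. Hence smooth sources with unexpanded target are dense in $\fK$. Now consider the exact sequence
\[
0\longrightarrow\cO\longrightarrow T_{\mathcal B/BG}|_\X\longrightarrow T_\X(-\log D)\longrightarrow0 .
\]
It shows that $[K]^\vir$ is the virtual pullback of $[\fK]$ for the obstruction theory given by $T_{\mathcal B/BG}$. This is the base change of the obstruction theory of $\varphi$, which defines $[K_0]^\vir$. Virtual pullback commutes with proper pushforward (\cite{Ma}, \cite[Appendix B]{BaS}). So it remains to show that $[\fK]$ pushes forward to $\kappa'[Z_{\xx,\eta}]$. By density we may check this on smooth curves.

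For smooth $C$, a point of $\fK$ is an $\iota$-linearized line bundle $Q$ with a map $s:L\to Q$ whose divisor is $\sum x_ip_i$. The pair $(s,\iota^*s)$ then presents $Q$ as a quotient of $L\oplus\iota^*L$. The choice of orbifold point prescribes the sign $(-1)^{\eta_j}$ by which $\iota$ acts on $Q$ at $o_j$, so $Q(\sum\eta_jo_j)$ descends to $\overline C$.

If $C$ is connected, these data amount to a line bundle on $\overline C$ whose pullback is $L(\sum x_ip_i+\sum\eta_jo_j)$. The image is therefore $Z_{\xx,\eta}$. The degree is the order of the kernel of $\Pic(\overline C)\to\Pic(C)$, which is independent of $\xx$. If $C$ is disconnected, we can rescale $s$ on one component, so the fibers have positive dimension and the pushforward is zero. This proves \eqref{eq:push}.

Quasipolynomiality and the degree now follow from Proposition \ref{prop:prym}. Replacing every $p_i$ by $\iota p_i$ exchanges $Z_{\xx,\eta}$ and $Z_{-\xx,\eta}$, which gives the symmetry. If $D$ is disconnected then so is $C$, which gives the vanishing.
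\end{proof}

The curves excluded from the definition of a ground floor have $a=g=0$ and $n+m\le2$. Since $m$ is even, $m=0$, and they lift to fibers of $\widetilde X$. They are therefore tubes, with invariant $\frac1w\int_D\gamma\cdot\iota^*\gamma'$.

\subsection{The diagrams}

\begin{definition}
A \emph{floor diagram} $\D$ is a connected graph with $n$ labeled legs and the following data.
\begin{enumerate}
\item The vertices are $l$ floors, numbered $1,\dots,l$, and any number of ground floors.
\item Each vertex has a genus $g_v$ and a degree $a_v\ge0$ over $B$, with $\sum a_v=a$ and $\sum g_v+b_1(\D)=g$. The orbifold markings are distributed among the ground floors. A ground floor of valence $n_v$ with $m_v$ such markings has $a_v>0$ or $2g_v-2+n_v+m_v>0$.
\item Each edge is \emph{straight}, joining floors $i<j$; or \emph{folded}, joining floors $i\le j$; or \emph{short}, joining a floor $j$ to a ground floor. We attach to it the vector $e_j-e_i$, $e_i+e_j$, or $e_j$ of $\ZZ^l$, respectively. These vectors are the columns of a matrix $A$.
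\item Each leg is straight or folded and attached to a floor $j$, or it is attached to a ground floor. We attach to it the vector $e_j$, $-e_j$, or $0$, respectively. These vectors are the columns of a matrix $S$.
\end{enumerate}
If $D$ is connected, put $\mathbf k=0$. If $D$ is disconnected, put $\mathbf k=(ka_1,\dots,ka_l)$ with $k=D_+^2$. In this case we allow only floors and straight edges, and the $i$th leg is straight exactly when $\sigma_i=1$.
\end{definition}

There are finitely many floor diagrams, and they do not depend on $\xx$. Give weights $\ww$ to the edges and $\xx$ to the legs, to serve as contact orders. At a floor, straight legs and straight edges towards higher floors lie on $D_\infty$, and all other contacts lie on $D_0$.

Let $Q_\D(\ww,\xx)$ be the product of the invariants $\Fl$ and $\Gr$ of the vertices, evaluated on the following classes: the diagonal of $D$ for each straight or short edge, the graph of $\iota$ for each folded edge, and a point or the unit for each leg.

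\begin{proposition}\label{prop:diagram}
We have
\[
\Phi^\X_\mm(\xx)=\sum_\D\frac1{|\Aut\D|}\sum_{\substack{\ww>0\\A\ww=S\xx-\mathbf k}}Q_\D(\ww,\xx)\prod_ew_e .
\]
\end{proposition}

\begin{proof}
Degenerate $\X$ repeatedly to the normal cone of $D$, or of $D_+$ if $D$ is disconnected. This gives a chain $\X\cup P_1\cup\dots\cup P_l$. Place the $j$th interior marking in $P_j$. By Lemma \ref{lem:tubes}, every piece in the degeneration formula is a floor, a ground floor, or a tube.

Erase the tubes. A chain of tubes becomes an edge or a leg, which is folded when the chain passes through $\X$. An edge of weight $w$ has one more node than it has tubes, so it contributes $w$. A leg has as many nodes as tubes, so it contributes $1$. The conditions $|\uu|=e\deg N$ at the floors read $A\ww=S\xx-\mathbf k$.
\end{proof}

\section{Weighted partition functions}\label{sec:partition}

We need a version of \cite[Section 4]{AB} for the root system $BC_l$.

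\begin{lemma}\label{lem:partition}
Let $A$ be an $l\times s$ matrix with columns of the forms $e_j-e_i$ $(i<j)$, $e_i+e_j$ $(i\le j)$, and $e_j$. Call the last ones short. Let $Q:\ZZ^s\to\QQ$ be polynomial of degree $\le d$ once the parities of the short coordinates are fixed. Put
\[
\mathcal P(c)=\sum_{\ww\in\ZZ_{>0}^s,\ A\ww=c}w_1\cdots w_s\,Q(\ww).
\]
\begin{enumerate}
\item On each face of the arrangement $\epsilon\cdot c=0$ $(\epsilon\in\{-1,0,1\}^l)$, the function $\mathcal P$ agrees with a quasipolynomial $f$ of period $2$ and degree $\le d+2s-\rk A$.
\item If $Q(-\ww)=\pm Q(\ww)$, we may take $f(-c)=\pm(-1)^{\rk A}f(c)$.
\item If all columns have the form $e_j-e_i$, the hyperplanes with $\epsilon\in\{0,1\}^l$ suffice, and $f$ is a polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\sum jc_j$ is positive on every column, so the sum is finite. Requiring a short coordinate to be even amounts to replacing $e_j$ by $2e_j$, which is an allowed column. By inclusion-exclusion we may thus assume that $Q$ is a polynomial.

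The weight vanishes when some $w_e=0$, so we may sum over $\ww\ge0$. Expand it in the basis $\prod_e\binom{w_e+j_e}{j_e}$. This writes $\mathcal P$ as a combination of unweighted partition functions, for lists of at most $d+2s$ vectors obtained by repeating columns. By \cite{St,SV}, such a function is a quasipolynomial on each closed cell of its chamber complex. Its degree is at most the length of the list minus $\rk A$. It is polynomial on the cosets of any lattice contained in $\ZZ\sigma$ for every basis $\sigma$ of the list.

Regard a linearly independent set $\sigma$ of columns as a signed graph on $[l]$. Each component is a tree, or a tree with one more column. It contributes $\ZZ$ to $\ZZ^l/\ZZ\sigma$ in the first case, and $0$ or $\ZZ/2$ in the second. The torsion is therefore killed by $2$, which gives the period. The span of $\sigma$ is cut out by one equation $\epsilon\cdot c=0$ for each tree. So every cone spanned by independent columns is a union of faces, and (1) follows. In case (3) all components are trees and $\epsilon\in\{0,1\}^l$.

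For (2), take $c$ in the face. If the polytope $\{\ww\ge0:A\ww=c\}$ has no strictly positive point, then $f(tc)=0$ for all $t$. Otherwise it has dimension $s-\rk A$. The weight vanishes on its boundary and has parity $\pm(-1)^s$. Now apply weighted Ehrhart reciprocity \cite[Section 4.2]{AB}, which follows by differentiating Stanley's reciprocity for cones \cite[Theorem 4.3]{BR}. It gives $f(-c)=\pm(-1)^{s}(-1)^{s-\rk A}f(c)$.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:degree}}\label{sec:proof}

The following notion keeps track of degrees. Fix a $\PP^1$-bundle with a bisection $D$, and consider the arrangement that Theorem \ref{th:main} attaches to it in degree $a$.

\begin{definition}
A function on $\ZZ_{>0}^n$ is \emph{regular of order $\theta$} if it has the form stated in Theorem \ref{th:main} on each face, with pieces of degree $\le\theta+1$. If $D$ is connected, we also require degree $\le\theta$ on every face that lies in no hyperplane $\pm x_1\pm\dots\pm x_n=0$. For $n=0$, constants are regular of every order $\theta\ge-1$.
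\end{definition}

Take $s$ regular functions in disjoint sets of variables, with degrees $a_i$ and orders $\theta_i$. Their product is regular in degree $\sum a_i$, of order
\begin{equation}\label{eq:product}
\theta_1+\dots+\theta_s+s-1.
\end{equation}
Indeed, if each set of variables has a vanishing signed sum, then so does their union.

\subsection{Proof of Theorem \ref{th:main}}
In the first three steps, $X$ is a $\PP^1$-bundle.

\medskip
\noindent\emph{Step 1. The function $\Phi^\X_\mm$ is regular of order $2g-2+|\mm|+l$.}

Consider a diagram with $s$ edges and $v_0$ ground floors, so that $g=\sum g_v+s-l-v_0+1$. By Lemma \ref{lem:floor} and Proposition \ref{prop:ground}, $Q_\D$ is polynomial once the parities of $\xx$ and of the short edges are fixed. Its degree is at most
\[
2\sum g_v-2v_0+|\mm|=2g-2-2s+2l+|\mm|.
\]
If $D$ is disconnected, it is a polynomial.

Expand $Q_\D$ in monomials of $\xx$, and apply Lemma \ref{lem:partition} with $c=S\xx-\mathbf k$. Each equation of that lemma becomes a constant condition or an equation of our arrangement. So the contribution of $\D$ has the required form, and its degree is at most
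\[
2g-2+|\mm|+2l-\rk A .
\]
Suppose that $\epsilon A=0$. Then $\epsilon_i=\pm\epsilon_j$ for adjacent floors, and $\epsilon_j=0$ for a floor adjacent to a ground floor. Since $\D$ is connected, $\rk A\ge l-1$. If equality holds, there is no ground floor, and we can take $\epsilon\in\{\pm1\}^l$. When $D$ is connected, such a diagram contributes only on the hyperplane $\epsilon S\xx=0$, all of whose coefficients are $\pm1$. This proves Step 1.

\medskip
\noindent\emph{Step 2. The function $\Phi^X$ is a linear combination of the $\Phi^\X_\mm$ with $|\mm|\le aR$, with the same $(a,g,\dd)$ and with coefficients independent of $\xx$. Hence it is regular of order $2g-2+aR+l$.}

We may assume $R>0$. Let $E$ run over the $2R$ curves $E_\pm$ of \eqref{eq:fiber}. Together with $F$ and $D$, they form a basis of $H^2(\widehat X)$. For $\mm\in\NN^{2R}$, let $\beta_\mm$ be the class with degrees $a$, $|\xx|$, $m_E$ on $F$, $D$, $E$.

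Let $U_\mm$ be the double invariant of $(\widehat X,D)$ in class $\beta_\mm$. Let $V_\mm$ be the same invariant taken relative also to the curves $E$, with $m_E$ unlabeled simple free contacts on each. Both are zero if $\beta_\mm$ is not integral. By Proposition \ref{prop:blowup} with $m=0$, we have $\Phi^X=U_{\mm_0}$, where $\mm_0$ equals $a$ on each $E_+$ and $0$ on each $E_-$.

We use two degenerations. The deformation to the normal cone of the curves $E$ degenerates $\widehat X$ to $\widehat X$ with $2R$ copies of $\F_2$ attached. In this family the curves $E$ specialize to the negative sections. Contracting them to orbifold points degenerates $\X$ to $\widehat X$ with $2R$ copies of $\PP(1,1,2)$ attached. In both cases we keep the insertions $\tau_{d_j}(\pt)$ in $\widehat X$.

Each attached surface is glued along a conic $H$ with $-(K+H)=H$. A piece in it of degree $d\ge1$ on $H$ and genus $h$, with $r$ contacts, has virtual dimension $d+h-1+r$. Its insertions have degree at most $r$. So $d=r=1$ and $h=0$, and the matching contact on $\widehat X$ is free.

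In $\F_2$, the class of the piece is a fiber plus $j\ge0$ times the negative section, and its invariant is $1$ for $j=0$. Since $\beta_\mm-\sum j_EE=\beta_{\mm+2\mathbf j}$, we get the Abramovich--Bertram--Vakil relation \cite{Va}
\begin{equation}\label{eq:ABV}
U_\mm=V_\mm+\sum_{\mathbf j\ge0,\ \mathbf j\ne0}c_{\mm,\mathbf j}V_{\mm+2\mathbf j}.
\end{equation}

In $\PP(1,1,2)$, the piece has degree $1/2$ on $\cO(1)$, so it needs an orbifold marking. With exactly one, it is a line of the ruling. These lines are unobstructed, because $T(-\log H)=\cO(1)^{\oplus2}$, so their invariant is nonzero. Therefore
\begin{equation}\label{eq:orb}
\Phi^\X_\mm=\sum_{\mm'\le\mm}c'_{\mm,\mm'}V_{\mm'},\qquad c'_{\mm,\mm}\ne0,
\end{equation}
where the coefficients depend only on their indices.

Suppose that $m_{E_+}+m_{E_-}>a$ in some special fiber. Then $\beta_\mm\cdot E_0<0$ by \eqref{eq:fiber}, so $U_\mm=0$ by Proposition \ref{prop:blowup}. For fixed $\xx$, only finitely many of the classes $\beta_{\mm+2\mathbf j}$ are effective. Descending induction in \eqref{eq:ABV} then gives $V_\mm=0$ for all such $\mm$. In particular $U_{\mm_0}=V_{\mm_0}$. As $|\mm_0|=aR$, inverting \eqref{eq:orb} proves Step 2.

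\medskip
\noindent\emph{Step 3. Let $X'$ be the blowup of $X$ at distinct points outside $D$, with exceptional curves $E_j$. In class $\beta-\sum m_jE_j$, the function $\Phi^{X'}$ is regular of order $2g-2+aR+l+\sum m_j$.}

We follow the correspondence of \cite{HLR,MP}. Give a contact of order $\nu$ with $E_j$ the \emph{size} $2\nu-1$ if it is free, and $2\nu$ if it is fixed. Contact conditions along the $E_j$ are then encoded by a tuple $\lambda$ of partitions, with total size $|\lambda|$ and $\ell(\lambda)$ parts. Let $\Phi_\lambda(\xx)$ be the corresponding invariant of $X'$ relative to $D\cup\bigcup E_j$. Its class is determined by $a$, $|\xx|$, and $\lambda$. We claim that
\[
\Phi_\lambda\ \text{ is regular of order }\ \theta=2g-2+aR+l+\ell(\lambda).
\]
This is trivial when $n=0$ and $\lambda\ne\emptyset$. For $n\ge1$ we use induction on $(|\lambda|,\ell(\lambda))$, ordered lexicographically, for all the other data at once.

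Add to $\Phi^X$ an insertion $\tau_{\lambda_i-1}(\pt)$ for each part $\lambda_i$. By Step 2, the result is regular of order $\theta$. Degenerate $X$ to $X'$ with a plane attached along each $E_j$, and put each new insertion in its own plane. Consider a piece in a plane, of genus $h$ and with $r$ contacts. If the matching contacts on $X'$ have sizes $\lambda'_1,\dots,\lambda'_r$, then \eqref{eq:vdim} forces
\[
\sum_{\text{insertions on the piece}}\lambda_i=\lambda'_1+\dots+\lambda'_r+(r-1+h).
\]
So every such piece carries an insertion, and the total contact condition $\lambda'$ on $X'$ has $|\lambda'|\le|\lambda|$. If equality holds, all pieces have $r=1$ and $h=0$, and $\lambda'$ is obtained by merging parts of $\lambda$.

The terms with $\lambda'=\lambda$ give a nonzero multiple of $\Phi_\lambda$. Indeed, the invariant of a plane relative to a line, in genus $0$ with one insertion and one contact of order $\nu$, is $1/(\nu!)^2$ or $\nu/(\nu!)^2$ \cite[Section 7]{HLR}.

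The other terms form a finite set independent of $\xx$. Each is a constant times a product of $s$ functions covered by the induction. Suppose that such a term has $t\le\ell(\lambda)$ pieces in the planes, and put $b=\ell(\lambda')-s-t+1\ge0$. The genera of the pieces in $X'$ add up to at most $g-b$. By \eqref{eq:product}, the term is regular of order
\[
2(g-b)-2s+aR+l+\ell(\lambda')+s-1=2g-2+aR+l+t-b\le\theta .
\]
This proves the claim.

Finally, degenerate $X'$ to the normal cone of the $E_j$. A piece in an attached $\F_1$ has class $dH-mE$, where $H$ is the gluing line, $d\ge1$, and $m\le d$. Its virtual dimension $2d-m+h-1+r$ is at most $r$ only for a single fiber. Hence $\Phi^{X'}=\Phi_\lambda/\prod m_j!$, where $\lambda$ has $m_j$ parts equal to $1$ along $E_j$. If some $m_j<0$, then $\Phi^{X'}=0$.

\medskip
\noindent\emph{Step 4. The general case.}

Let $X$ be any ruled surface. Since $K_X\cdot F=-2$, the $(-1)$-curves of a singular fiber have total multiplicity at least $2$. Since $D\cdot F=2$, one of them meets $D$ at most once, and contracting it keeps $D$ smooth. So $X$ arises from a $\PP^1$-bundle $X_0$ with a bisection, by blowing up points on and off the successive strict transforms.

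Moving the centers gives a smooth family of pairs over a connected base. By deformation invariance, we may assume that the centers off $D$ are distinct points of $X_0$. Blow them up first, to obtain a surface $X'$ as in Step 3.

If $\beta$ has negative multiplicity at one of the remaining centers, then $\Phi^X=0$. Otherwise let $c$ be the sum of these multiplicities, which is unchanged by adding fibers to $\beta$. Proposition \ref{prop:blowup} writes $\Phi^X(\xx)$ as a fixed linear combination of functions $\Phi^{X'}(\xx,\mu)$ with $|\mu|=c$. Let $J_0$ be the set attached to $X_0$, and put $J=J_0+\{-c,\dots,c\}$. The map $\xx\mapsto(\xx,\mu)$ sends each face for $J$ into a face for $J_0$. The theorem now follows from Step 3.\qed

\subsection{Proof of Theorem \ref{th:degree}}
We keep the notation of Steps 3 and 4. On $X_0$, the class $K+D$ is a multiple of $F$, and adjunction gives $K+D=-\frac12\chi(D)F$. This class pulls back under a blowup on $D$, and it gains the exceptional curve under a blowup off $D$. By \eqref{eq:vdim}, $\Phi^X$ vanishes identically unless
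\[
l+\sum m_j=\tfrac12a\chi(D)+g-1+n_2-|\dd| .
\]
Assume this equality. Since $\chi(D)=2\chi(B)-R$, the order found in Step 3 is $\delta$. If $D$ is connected and $\xx$ lies in a chamber for $J$, then no signed sum of all the entries of $(\xx,\mu)$ vanishes. This proves both degree bounds.

Now let $X$ be a $\PP^1$-bundle and let $D$ be connected. Then $\delta=2g-2+aR+l$, and $R$ is even. By Step 2, it suffices to show that $\Phi^\X_\mm$ has parity $(-1)^l$ on chambers.

At every vertex, negating all the weights has the same effect as applying $\iota^*$ to all the insertions. The classes on the edges and legs are invariant under this operation. So we may take $Q_\D(-\ww,-\xx)=Q_\D(\ww,\xx)$. By Step 1, only diagrams with $\rk A=l$ contribute on a chamber, and Lemma \ref{lem:partition}(2) gives the parity. If $l=0$, the only diagram is a single ground floor, and Proposition \ref{prop:ground} gives the last assertion.\qed

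\section{Examples}\label{sec:example}

\begin{example}[The degree bound is attained]\label{ex:sections}
Let $D$ be a connected bisection of genus $h$ in a Hirzebruch surface, so that $R=2h+2$. Take $a=1$, $g=l=0$, $n_2=h$, and $n_1>h$. Then $\delta=2h$.

Curves of class $\beta$ correspond bijectively to divisors in $|\beta|_D|$, because $\beta-D$ has degree $-1$ on the fibers. We must therefore solve $\sum x_ip_i\sim\beta|_D$ for the $h$ free points. For general fixed points, this is a general fiber of the map $D^h\to\Pic(D)$ with weights $x_i$. Since $n_1>h$, the $2n$ points $p_i,\iota p_i$ of each solution are distinct. The corresponding curve contains no fiber, so it is a section and counts once. Whenever the class exists,
\[
\Phi^X(\xx)=h!\prod_{i>n_1}x_i^2 ,
\]
which has degree exactly $\delta$.
\end{example}

\begin{example}[The period $2$ is needed]
Let $X$ be the plane blown up at a point outside a smooth conic $D$. Here $R=2$, $D^2=4$, and $K_X+D=-F$. The class exists when $|\xx|$ is even. Take $g=n_2=0$ and $\dd=0$, so that $l=a-1$.

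It is quickest to apply the degeneration of Proposition \ref{prop:diagram} to $X$ itself; compare the recursion of \cite{SS}. By \eqref{eq:vdim}, the pieces other than tubes are the following.
\begin{itemize}
\item Sections of $X$ with all contacts fixed. They count $1$, by Example \ref{ex:sections}.
\item Covers of degree $d$ of either tangent fiber, with one free contact. They count $1/d^2$, by \cite[Proposition 6.1]{GPS}.
\item Floors which are sections of $P$ with all contacts fixed, or covers of a fiber with two free contacts. Both count $1$.
\end{itemize}
Any number of tangent fibers can be attached below a section of $P$. Their generating function by total weight is
\[
\exp\Big(2\sum_{d\ge1}\frac{2d}{d^2}z^{2d}\Big)=(1-z^2)^{-4}.
\]

The top floor must be a section, since all legs are fixed. For $a=2$ it is the only floor. For $a=3$ the lower floor is a fiber of some weight $w$. It joins the top floor to a section of $X$, and it contributes $w^2$. Record by $\epsilon_i=1,-1,0$ whether the $i$th leg is straight, folded, or attached to the section of $X$. We get
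\begin{align*}
a=2:\quad\Phi^X(\xx)&=\sum_{\epsilon\in\{-1,1\}^n}\Gamma_2(\epsilon\cdot\xx),&\sum_u\Gamma_2(u)z^u&=\frac{z^4}{(1-z^2)^4},\\
a=3:\quad\Phi^X(\xx)&=\sum_{\epsilon\in\{-1,0,1\}^n}\Gamma_3(\epsilon\cdot\xx),&\sum_u\Gamma_3(u)z^u&=\frac{z^4}{(1-z^2)^4}\cdot\frac{z(1+z)}{(1-z)^3}.
\end{align*}
Both formulas give $10$ at $\xx=(1^6)$. This is the known number of rational cubics through six points of a conic and two further points.

For $u\ge0$ we have $\Gamma_2(u)=u(u^2-4)/48$ when $u$ is even, and
\[
5760\,\Gamma_3(u)=\begin{cases}u^2(u^2-4)(u^2-16)&\text{if $u$ is even,}\\(u^2-1)(u^2-9)(u^2-10)&\text{if $u$ is odd.}\end{cases}
\]
Now let $n=2$ and $x_1\ge x_2$. For $a=2$ we obtain
\[
\Phi^X(x_1,x_2)=x_1(x_1^2+3x_2^2-4)/24.
\]
This is odd of degree $\delta=3$. It is not symmetric, so $x_1=x_2$ is a true wall. For $a=3$ we obtain
\[
\Phi^X(x_1,x_2)=\Gamma_3(x_1+x_2)+\Gamma_3(x_1-x_2)+\Gamma_3(x_1)+\Gamma_3(x_2),
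\]
which is even of degree $\delta=6$. The polynomial for two odd entries exceeds the one for two even entries by $(x_1^2+x_2^2-4)/128$. Thus $\Phi^X$ is not piecewise polynomial, even on the lattice of those $\xx$ for which the class exists.
\end{example}

\section{Concluding remarks}\label{sec:conclusion}

\begin{itemize}
\item Our hypotheses are forced if the class is to move in a nef direction of square zero. Let $D$ be a smooth curve on any smooth projective surface, and let $G$ be a nef class with $G^2=0$ that is positive on each component of $D$. The dimension \eqref{eq:vdim} is constant along $\beta+\ZZ G$ only if $(K+D)\cdot G=0$. In that case $K\cdot G<0$, so $h^0(mG)\to\infty$ by Riemann--Roch. The moving part of $|mG|$ is orthogonal to $G$, hence proportional to it by the Hodge index theorem. It therefore defines a ruling, of which $D$ is a bisection.

\item We prove nothing about directions of positive square, singular bisections, or relative divisors with components in fibers. It would be interesting to know whether any direction of positive square gives nonzero quasipolynomial invariants for a smooth divisor.

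\item Take a smooth anticanonical curve in $\PP^1\times\PP^1$, with $g=l=0$ and a single free contact. Theorem \ref{th:degree} gives an even polynomial of degree at most $4a-2$ in the contact order. Through the log-local correspondence \cite{GGR}, this matches the growth $b^{4a-3}$ of the local invariants of bidegree $(a,b)$ described in \cite{KKV}.

\item We have not determined the exact degree, or the exact set of walls, for each individual pair. Some of the functions $\Phi^X$ vanish identically, for instance when $g<g(B)$. A positivity statement for the leading terms of the floors and ground floors would be a natural next step.
\end{itemize}

\end{document}
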